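\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\x}[2]{x^{(#1)}_{#2}}
\allowdisplaybreaks

\begin{document}

\title{The Spectral Gap of Stochastic Growth in a Small World}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Edwards-Wilkinson model on a ring of $N$ sites, each carrying one random link of strength $p$. We prove that the coupling matrix has a true gap, which differs from an explicit function $\lambda_*(p)$ by a random amount of order at most $p^{8/9}N^{-2/3}+N^{-2}$. This is the level spacing at the edge of the spectrum. The estimate has no logarithmic corrections and is uniform down to arbitrarily weak coupling. The surface width follows in closed form. The proof eliminates the random links one at a time, and it gives a lower bound on the gap for any translation-invariant substrate.
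\end{abstract}

\section{Introduction}

A few random links per site turn a regular lattice into a small-world network \cite{WATTS} and can remove its critical fluctuations. In parallel discrete-event simulations, for example, such links keep the processing elements synchronized even when they are used only rarely \cite{KORN_SCI}. Weak links are the case of practical interest, so one would like to control the system jointly in its size and in the strength of the links.

As a model for this effect, Kozma and Korniss \cite{KK} studied the Edwards-Wilkinson (EW) equation
\begin{equation}
\partial_t h_i=-\sum_{j=1}^N\Gamma_{ij}h_j+\eta_i\;,\qquad \Gamma=L+p(I-J)\;.
\end{equation}
Here $\eta_i$ is white noise of variance $2$, $L$ is the Laplacian of a ring of even length $N$, and $J$ is the adjacency matrix of a uniformly random pairing of the sites. If $0=\lambda_0<\lambda_1\le\dots\le\lambda_{N-1}$ are the eigenvalues of $\Gamma$, the relaxation time is $1/\lambda_1$ and the steady-state width is
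\begin{equation}
\langle w^2\rangle_N=\frac1N\sum_{k=1}^{N-1}\frac1{\lambda_k}\;.
\end{equation}
Numerical diagonalization showed that the width saturates for $p>0$, but it could not distinguish a gap from a pseudo-gap of the kind found in Ref.~\cite{MONA}. Kozma, Hastings, and Korniss \cite{KHK} then obtained the effective mass $p-p^{3/2}/2+\dots$ perturbatively and argued for a true gap. A lower bound of order $p$, with an unspecified constant, has since been proved \cite{HSS,BHSS}.

Sharper results are available for related networks with \emph{fixed} weights. Following Friedman's theorem \cite{FRIED}, Bordenave and Collins \cite{BC} showed that the nontrivial spectrum of a fixed polynomial in random permutations and pairings converges to that of the limiting infinite graph. The polynomial method bounds the error for permutations by a small negative power of $N$ \cite{CGTV,CGV}, and a local law is known for random lifts of a fixed graph \cite{HX}. For unweighted random regular graphs, Huang, McKenzie, and Yau \cite{HMY} reached the true scale $N^{-2/3}$ and found the Tracy-Widom law. By contiguity \cite{WORM}, that scale essentially carries over to the present network at the single value $p=1$. These results do not resolve the edge when $p$ vanishes with $N$.

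Here we locate the gap to within the level spacing, for all $N$ and all $p$ in an arbitrary bounded range. We uncover the links one by one, while every site not yet linked carries the self-energy of an infinite tree. Such boundary self-energies are familiar from Ref.~\cite{HY}. Following a random process along a deterministic trajectory is the differential equation method \cite{WORM_DE}, used for resolvents in Ref.~\cite{SW}. As far as we recall, pairing sites while keeping a cavity matrix positive also underlies a recent construction of Ramanujan graphs \cite{OAI}; we could not check this against its text, and we claim no priority for that idea. The main point of our proof is that five scalar quantities obey a closed set of inequalities, accurate down to the level spacing.

\section{The Gap and the Density of States}

Locally the network is a tree with links of weights $1,1,p$ at every site. Define
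\begin{equation}
\ell(s)=2+p+s-2\sqrt{1+s^2}-\sqrt{p^2+s^2}\;,\qquad \lambda_*=\max_{s>0}\ell(s)=\ell(s_*)\;.
\label{ell}
\end{equation}
The Laplacian spectrum of this tree starts at $\lambda_*>0$, and its diagonal Green's function at $\lambda=\ell(s)$, $s>s_*$, is $1/(2s)$ \cite{FTS}. One has $\lambda_*=3-2\sqrt2$ at $p=1$, and
\begin{equation}
\lambda_*=p-3(p/2)^{4/3}+O(p^2)
\end{equation}
for small $p$. The finite-size behavior is governed by
\begin{equation}
M=Np^{2/3}\;,\qquad \delta=p^{4/3}M^{-2/3}=p^{8/9}N^{-2/3}\;.
\end{equation}
We write $\Prob$ and $\E$ for the probability and the average over the random links.

Our main result is the following. \emph{For every $p_0<\infty$ and $\varepsilon>0$ there is a $t_0$ such that, for all even $N\ge4$ and all $0<p\le p_0$,}
\begin{equation}
\Prob\left\{|\lambda_1-\lambda_*|\le t_0\left(\delta+N^{-2}\right)\right\}\ge1-\varepsilon\;.
\label{main}
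\end{equation}
\emph{Further, if $t\ge t_0$ and $M\ge M_0(t,\varepsilon,p_0)$, then with probability at least $1-\varepsilon$}
\begin{equation}
c\,t^{3/2}\le\#\{k\ge1:\lambda_k\le\lambda_*+t\delta\}\le C\,t^{3/2}\;,
\label{count}
\end{equation}
\emph{where $c,C>0$ depend only on $p_0$.} Thus $\delta$ is the level spacing at the edge. The two terms in Eq.~(\ref{main}) cross over at $p\sim N^{-3/2}$.

As a by-product we obtain the width. \emph{If $p=p_N\le p_0$ and $N\sqrt p\to\infty$, then $\langle w^2\rangle_N/w^2_\infty\to1$ in probability, where}
\begin{equation}
w^2_\infty=\frac{3p+4+(p+4)\sqrt{9+16/p}}{16(p+2)}\;.
\label{width}
\end{equation}
\emph{For fixed $p$ the disorder-averaged width also tends to $w^2_\infty$.} The expansion $w_\infty^2=1/(2\sqrt p)+1/8+\dots$ agrees with Ref.~\cite{KHK}.

We start from the ``massive'' propagator. Let $P$ project onto the vectors with zero sum. Inverses and determinants are taken on this subspace, and inverses are extended by zero to the constants. For a mass $m>0$ put $G=(L+m)^{-1}$ and $g=\tr G/(N-1)$, and define $a\in(0,1)$, $\hat p$, $\lambda$, and $X$ by
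\begin{equation}
pg=\frac a{1-a^2}\;,\quad \hat p=p(1-a^2)\;,\quad \lambda=p-m-pa\;,\quad X=\hat pG-aP\;.
\label{defs}
\end{equation}
Since $J^2=I$, we have a factorization of Ihara-Bass type \cite{BASS},
\begin{equation}
\Gamma-\lambda=\hat p\left[(X+a)^{-1}-(J+a)^{-1}\right]=G^{-1}(J-X)(J+a)^{-1}\;.
\label{factor}
\end{equation}
By translation invariance and $\hat pg=a$, the matrix $X$ has zero diagonal and all its rows have the same length. The lower bound on $\lambda_1$ comes from a criterion which uses nothing else about the substrate.

\medskip\noindent\textbf{Criterion.} \emph{For $a\in(0,1)$ and $\varepsilon>0$ there is an $\varepsilon_0>0$ with the following property. Let $X>-a$ be a real symmetric $N\times N$ matrix with zero row sums and zero diagonal. Suppose that $(X^2)_{kk}=1-\kappa$ for all $k$, with $0<\kappa\le1/2$, and that}
\begin{equation}
\left(\tr|X|^3\right)^2\le\varepsilon_0(\kappa N)^3\;.
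\label{crit}
\end{equation}
\emph{Then, with probability at least $1-\varepsilon$, the matrices $J-X$ and $J$ have the same inertia (numbers of positive, negative, and zero eigenvalues).}

\section{Eliminating the Random Links}

In this section we prove the criterion. The constants $C,c>0$ depend only on $a$.

When $n$ sites remain, we pick one of them, $i$, at random, uncover its partner $j$, and remove both. Given the past, $(i,j)$ is a uniform ordered pair of distinct remaining sites. Let $P_n$ project onto the zero-sum vectors supported on the remaining sites, and let $\Pi=P-P_n$. Both projections commute with $J$. Eliminating the range of $\Pi$ from $J-X$ leaves a Schur complement $J-X_n$. Here $X_n$ is a symmetric $n\times n$ matrix with zero row sums, which depends only on the uncovered links.

The two Schur complements of
\[
\begin{pmatrix}\Pi(J+a)\Pi&\Pi\\ \Pi&(X+a)^{-1}\end{pmatrix}
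\]
are $\Pi(J-X)\Pi$ and $H_n=(X+a)^{-1}-\Pi(J+a)^{-1}\Pi$. Inertia is additive under Schur complements. Hence, as long as $\Pi(J-X)\Pi$ has the inertia of $\Pi J\Pi$,
\begin{equation}
H_n>0\;,\qquad X_n+aP_n=P_nH_n^{-1}P_n\;,
\label{pos}
\end{equation}
and in particular $X_n>-a$. Taking $\Pi=P$ and using Eq.~(\ref{factor}), we also see that the conclusion of the criterion implies $\lambda_1>\lambda$.

\subsection{A Single Link}

For one step we write $X=X_n$, $X'=X_{n-2}$, $P'=P_{n-2}$, and $\zeta=n^{-1/2}$, and we take $n\ge C$. Let $\x{l}{ij}=(X^l)_{ij}$, $\x{l}{k}=(X^l)_{kk}$, $d_k=X_{kk}$, and $r_k=\x{2}{k}$. The five quantities we follow are
\begin{gather}
\tau_1=\frac1n\tr X\;,\qquad \tau_2=\frac1n\tr X^2\;,\qquad Z=\tr X^3+5\tr X^2\;,\nonumber\\
D=\sum_kd_k^2\;,\qquad v=\frac1n\sum_k(r_k-\tau_2)^2\;.
\end{gather}
Since $X>-1$, we have $Z\ge\tr|X|^3$ and $Z\ge4\tr X^2$. We assume that
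\begin{equation}
|\tau_1|\le\zeta\;,\quad\tau_2\le1\;,\quad Z\le\Lambda^3\;,\quad D\le b^2\;,\quad v\le b
\label{hyp}
\end{equation}
for some $b\ge1$ and $1\le\Lambda\le\sqrt n$, and we abbreviate
\[
\omega=\zeta\Lambda\;,\qquad\varpi=\omega+\sqrt D/\Lambda\;,\qquad A=\zeta^2\Lambda^3\;,\qquad c_0=(1-a^2)/10\;.
\]
In this section both $y\prec y'$ and $y=O(y')$ mean $|y|\le Cb^Cy'$. In this subsection $\E$ is the average over $(i,j)$, $\E_j$ is the average at fixed $i$, and $\|y\|_2=(\E y^2)^{1/2}$. Error terms are understood to include their mirror images under $i\leftrightarrow j$ whenever the quantity estimated is symmetric.

Let $U=(e_i,e_j)$ be the matrix of the two coordinate vectors, and put $B_l=U^TX^lU$, $\Omega=U^TP_nU$, and $\sigma=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. The step eliminates the plane spanned by $P_ne_i$ and $P_ne_j$. In this basis the quadratic form of $J-X$ is
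\begin{equation}
\sigma\Omega-B_1=\begin{pmatrix}-d_i-\zeta^2&1-X_{ij}-\zeta^2\\1-X_{ij}-\zeta^2&-d_j-\zeta^2\end{pmatrix}\;.
\label{pivot}
\end{equation}
We call the link \emph{regular} if $|X_{ij}|\le(1+a)/2$ and $|(d_i+\zeta^2)(d_j+\zeta^2)|\le(1-a)^2/16$. The matrix (\ref{pivot}) then has determinant at most $-(1-a)^2/8$, so it has the inertia of $\sigma$, and Eq.~(\ref{pos}) persists. With $T$ denoting its inverse,
\begin{equation}
X'=P'\tilde XP'\;,\qquad\tilde X=X+XUTU^TX\;.
\label{step}
\end{equation}
At an irregular link the process will be stopped. For bookkeeping we then set $T=0$, leave the traces $\tr X^l$ and the remaining $d_k,r_k$ unchanged, and let $v$ be the variance of the remaining $r_k$. Put $u_k=|d_k|+\zeta^2$ and $\chi=|X_{ij}|+u_iu_j+\zeta^2$. In both cases
\begin{gather}
|T_{ij}|+|T_{ii}T_{jj}|\le C\;,\qquad|T_{ij}-1|\le C\chi\;,\nonumber\\
|T_{ii}|\le Cu_j\;,\qquad|T_{ii}-d_j|\le C(u_j\chi+\zeta^2)\;.
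\label{T}
\end{gather}

We say that a random variable has \emph{size} $y$ if it can be written as $R'+R''$ with $\E R'=0$ and $\zeta\|R'\|_2+\E|R''|\le y$. We will show that the link is irregular with probability $O(\zeta^3)$, and that the increments in one step obey
\begin{align}
\Delta\tau_1&=2\zeta^2\left[\tau_2\tau_1+R_1\right]\;,\label{d1}\\
\Delta\tau_2&=2\zeta^2\left[\tau_2^2-\tau_2+R_2\right]\;,\label{d2}\\
\E\Delta Z&\le2\zeta^2\left[-\tfrac74(1-\tau_2)Z+O(\Lambda^3\varpi)\right]\;,\label{dZ}\\
\E\Delta D&\le2\zeta^2\left[-c_0D+C(v+\tau_2)+O(\omega)\right]\;,\label{dD}\\
\E\Delta v&\le2\zeta^2\big[\{(1-8c_0)\tau_2-(1-\tau_2)\}v+\tau_2(1-\tau_2)^2\nonumber\\
&\hspace{4em}+O(\zeta+\omega^2+\omega\sqrt v)\big]\;,\label{dv}
\end{align}
where $R_1$ has size $O(\zeta^2+\zeta\omega^2)$ and $R_2$ has size $O(\zeta+\omega^3)$.

\paragraph{Elementary bounds.}
Positivity of $X+a$ gives $X_{kl}^2\le(a+d_k)(a+d_l)$ for $k\ne l$, so all entries of $X$ are $O(1)$. From Eq.~(\ref{hyp}),
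\begin{gather*}
r_k\le\Lambda^2\;,\qquad\E r_i\le A\;,\qquad\E r_i^2\prec\min(1,\zeta^2\Lambda^4)\le\zeta\Lambda^2\;,\\
\|u_i\|_2+\|\chi\|_2\prec\zeta\;,\qquad\E_j\chi^2\prec\omega^2\;,\qquad\E u_ir_i\prec\min(\zeta,A\varpi)\;,\\
\|\x{l}{ij}\|_2\prec\zeta^2\Lambda^l\quad(l\ge2)\;,\qquad\E|\x{l}{i}|\le\zeta^2\Lambda^l\quad(l\ge3)\;.
\end{gather*}
If $|X_{ij}|>(1+a)/2$, then $\max(d_i,d_j)>(1-a)/2$. The probability of an irregular link is therefore at most $C\E(X_{ij}^2u_i+u_i^2u_j^2)\prec\zeta^3$. Positivity also gives, for $q_i=\sum_kX_{ki}^4$,
\begin{equation}
q_i\prec r_i\;,\qquad\E q_i\le\E r_i(a+d_i)^2+\E d_i^4\le a^2\tau_2+O(\zeta)\;.
\label{q}
\end{equation}

We collect the small quantities into
\[
\beta=\chi+|\x{2}{ij}|+u_i(1+r_j)+u_j(1+r_i)\;,\qquad\beta'=\chi(1+r_j)+u_j\beta\;.
\]
Using $r_i^2\le\x{4}{i}\le\Lambda^2r_i$, one finds term by term that $\beta\prec1+r_i+r_j$ and
\[
\E_j\beta^2\prec u_i^2+\zeta^2\big(D+r_i+\x{4}{i}\big)\;.
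\]
The Cauchy-Schwarz inequality in $j$ and the bounds above now give
\begin{gather}
\|\beta\|_2\prec\zeta+\omega^2\;,\qquad\E_j\beta'\prec\omega\;,\qquad\E\big[\beta^2(1+r_i)+\beta r_i(1+r_j)\big]\prec A\varpi\;,\nonumber\\
\E\beta^2r_i\prec\omega^2\;,\qquad\E\beta'^2r_i\prec\omega^2+\omega v\;.
\label{beta}
\end{gather}
For the last bound we used $\beta'^2\prec\beta^2+\chi(r_j-\tau_2)^2$ and averaged over $i$ first.

\paragraph{The traces.}
Let $Q_l=T(B_{l+1}-\sigma B_l)$. For a regular link,
\begin{equation}
\frac{\det(I-zX')}{\det(I-zX)}=\det\Big(I-\sum_{l\ge1}z^lQ_l\Big)\;.
\end{equation}
To see this, take the operator equal to $J$ on the eliminated plane and to $1/z$ on the range of $P'$, and subtract $X$. Compute its determinant once by a Schur complement and once as a rank-two perturbation of $1/z-X$. Expanding the logarithm of this identity gives
\begin{gather*}
\Delta\tr X=\tr Q_1\;,\qquad\Delta\tr X^2=2\tr Q_2+\tr Q_1^2\;,\\
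\Delta\tr X^3=3\tr Q_3+3\tr Q_1Q_2+\tr Q_1^3\;,
\end{gather*}
which also holds for $T=0$. The entries of $Q_l$ are
\begin{align*}
(Q_l)_{ii}&=T_{ii}\big(\x{l+1}{i}-\x{l}{ij}\big)+T_{ij}\big(\x{l+1}{ij}-\x{l}{i}\big)\;,\\
(Q_l)_{ji}&=T_{ij}\big(\x{l+1}{i}-\x{l}{ij}\big)+T_{jj}\big(\x{l+1}{ij}-\x{l}{i}\big)\;,
\end{align*}
and their mirror images. By Eq.~(\ref{T}), $(Q_1)_{ii}\prec\beta$, $(Q_1)_{ij}=r_j+O(\beta')$, and
\begin{align*}
(Q_2)_{ii}&\prec r_i+u_j|\x{3}{i}|+|\x{3}{ij}|+\beta\;,\\
(Q_2)_{ji}&=\x{3}{i}+O\big(\chi|\x{3}{i}|+u_i|\x{3}{ij}|+u_ir_i+\beta\big)\;.
\end{align*}
Multiplying out, with $u_ir_j\le\beta$, we obtain
\begin{align*}
\Delta\tr X&=2\x{2}{ij}+d_j(r_i-1)+d_i(r_j-1)+O(\chi\beta+\zeta^2r_i)\;,\\
\Delta\tr X^2&=4\x{3}{ij}+2r_ir_j-2r_i-2r_j\\
&\quad+O\big(u_j|\x{3}{i}|+\chi|\x{3}{ij}|+\chi r_i(1+r_j)+\beta^2\big)\;,\\
\Delta\tr X^3&=6\x{4}{ij}+3(r_j-1)\x{3}{i}+3(r_i-1)\x{3}{j}\\
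&\quad+O\big(u_j\x{4}{i}+\chi|\x{4}{ij}|+\beta'|\x{3}{i}|+\beta|\x{3}{ij}|\big)\\
&\quad+O\big(\beta r_i(1+r_j)+\beta^2(1+r_i)\big)\;.
\end{align*}
By the elementary bounds and Eq.~(\ref{beta}), the three remainders have mean modulus $O(\zeta^2+\zeta\omega^2)$, $O(\min\{\zeta+\omega^3,A\varpi\})$, and $O(A\varpi)$, respectively.

Since the row sums vanish, $\E\x{l}{ij}=-\tr X^l/[n(n-1)]$. This lies within the same errors, as does the effect of the constraint $i\ne j$ on the products. To this accuracy the explicit terms have means $2\tau_1(\tau_2-1)$, $2\tau_2^2-4\tau_2$, and $6(\tau_2-1)\zeta^2\tr X^3$. The first two have $L^2$ norms $O(\zeta+\omega^2)$ and $O(1+A)$. With $\Delta\tau_l=(\Delta\tr X^l+2\tau_l)/(n-2)$ this proves Eqs.~(\ref{d1}) and (\ref{d2}). It also gives
\[
\E\Delta Z=2\zeta^2\left[-3(1-\tau_2)Z+5(1-2\tau_2)\tr X^2\right]+O(A\varpi)\;.
\]
Equation~(\ref{dZ}) follows from $1-2\tau_2\le1-\tau_2$ and $\tr X^2\le Z/4$.

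\paragraph{The projection.}
Before treating $D$ and $v$ we remove the outer projections in Eq.~(\ref{step}). Let $e=e_i+e_j$. For a remaining site $k$, the vector $P'e_k$ equals $e_k+e/(n-2)$ up to a constant vector. So if $Y$ is symmetric with zero row sums, the diagonals of $P'YP'$ and $Y$ on the remaining sites differ by at most $C\zeta^2|Ye|$ in Euclidean length. We apply this to $Y=\tilde X$ and $Y=\tilde XP'\tilde X$. Since $\tilde XU=XUT\sigma\Omega$ for a regular link,
\[
|\tilde Xe|^2\le C(1+u_j^2)r_i+C(1+u_i^2)r_j\;,\qquad\|\tilde X\|\prec\Lambda+r_i+r_j\;.
\]
Now use $(y+y')^2\le(1+c_0\zeta^2)y^2+Cny'^2$. Replacing the new $d_k$ and $r_k$ by the diagonal entries of $\tilde X$ and $\tilde XP'\tilde X$ then costs a factor $1+c_0\zeta^2$ and an additive term. The latter has mean at most $C\zeta^2\tau_2+O(\zeta^4)$ for $D$, and $O(\omega^2)$ for $(n-2)v$.

\paragraph{The diagonal.}
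Let $\xi_k=(X_{ki},X_{kj})^T$. Then $\tilde X_{kk}=d_k+\phi_k$ with $\phi_k=\xi_k^TT\xi_k$, and
\[
\sum_{k\ne i,j}\tilde X_{kk}^2\le D-d_i^2-d_j^2+2\sum_kd_k\phi_k+\sum_k\phi_k^2+O(|d_i\phi_i|)\;.
\]
The last term is $O(u_i^2(\chi+u_j))$ and has mean $O(\zeta^2\omega)$.

The linear sum is $\tr(TU^TYU)$ with $Y=X\operatorname{diag}(d)X$. This matrix has zero row sums and trace norm at most $\sum_k|d_k|r_k\le[nD(v+\tau_2)]^{1/2}$. Hence $\|Y_{ij}\|_2$ and $\E|Y_{ii}|$ are at most $C\zeta[D(v+\tau_2)]^{1/2}$, while $\E Y_{ij}\prec\zeta^3$. Both $\|\chi\|_2$ and $|\E_jd_j|$ are at most $C\zeta+O(\zeta^2)$, and $\E_ju_j\chi\prec\zeta\omega$. Thus Eq.~(\ref{T}) gives
\begin{align*}
2\E\sum_kd_k\phi_k&\le C\zeta^2\sqrt{D(v+\tau_2)}+O(\zeta^2\omega)\\
&\le\zeta^2\left[c_0D+C(v+\tau_2)+O(\omega)\right]\;.
\end{align*}

For the quadratic sum,
\[
\sum_k\phi_k^2\le(1+c_0)\left(T_{ii}^2q_i+T_{jj}^2q_j\right)+C\sum_kX_{ki}^2X_{kj}^2\;.
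\]
The last sum has mean at most $2\zeta^2(v+\tau_2)$. Further, $T_{ii}^2=d_j^2+O(u_j^2\chi+u_j\zeta^2)$. Averaging over $i$ first and using Eq.~(\ref{q}), we get $\E T_{ii}^2q_i\le\zeta^2[a^2D+O(\omega)]$. In total $D$ enters $\E\Delta D/(2\zeta^2)$ with a coefficient at most $-1+a^2+2c_0$, which proves Eq.~(\ref{dD}).

\paragraph{The row lengths.}
Let $\xi_k'=(\x{2}{ki},\x{2}{kj})^T$. For a regular link, the component of $\tilde Xe_k$ in the eliminated plane has squared length $\xi_k^TT\Omega T\xi_k$. Therefore $(\tilde XP'\tilde X)_{kk}=r_k+\psi_k$, where
\[
\psi_k=2\xi_k^TT\xi_k'+\xi_k^TV\xi_k\;,\qquad V=T(B_2-\Omega)T\;.
\]
For $T=0$ this gives $\psi_k=0$, as agreed. By Eq.~(\ref{T}), $V_{ii}=r_j-1+O(\beta')$ and $V_{ij}\prec\beta$. Put $f_k=r_k-\tau_2$. A variance is at most the mean square deviation from any fixed number, so it suffices to estimate
\[
\sum_{k\ne i,j}(f_k+\psi_k)^2\le nv-f_i^2-f_j^2+2\sum_kf_k\psi_k+\sum_k\psi_k^2+O(|f_i\psi_i|)\;.
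\]
Since $\psi_i\prec\beta+\chi r_i$, the last term has mean $O(\omega\sqrt v)$.

Now let $Y=X\operatorname{diag}(f)X$, which has trace $nv$ and trace norm $O(n\sqrt v)$. Then $\|Y_{ij}\|_2$ and $\E|Y_{ii}|$ are $O(\sqrt v)$. The same holds for $YX$ with an extra factor $\Lambda$, and $\E(YX)_{ij}\prec\zeta^2\Lambda\sqrt v$. Equations~(\ref{T}) and (\ref{beta}) yield
\[
\E\sum_kf_k\psi_k=\E\tr\left(2TU^TYXU+VU^TYU\right)=2(\tau_2-1)v+O(\omega\sqrt v)\;.
\]

For the quadratic sum we write
\[
\psi_k=(r_j-1)X_{ki}^2+(r_i-1)X_{kj}^2+O\big(|X_{ki}|(\beta+\beta'+|\x{2}{kj}|)+u_j|\x{2}{ki}|\big)\;.
\]
The squared remainders, summed over $k$, have mean $O(\omega^2+\omega v)$. This follows from Eq.~(\ref{beta}) and $\x{4}{k}\le\Lambda^2r_k$. The cross term of the two explicit parts has mean $O(\zeta^2\|X\circ X\|^2)$, where $\circ$ is the entrywise product. Since $X+a>0$, Schur's inequality gives $\|(X+a)\circ X\|\le\max_k(a+d_k)\|X\|$. Hence $\|X\circ X\|\prec\Lambda$, and the cross term is $O(\omega^2)$. With Eq.~(\ref{q}),
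\[
\E\sum_k\psi_k^2\le2(1+c_0)a^2\tau_2\left[v+(1-\tau_2)^2\right]+O(\zeta+\omega^2+\omega v)\;.
\]
We add these contributions and divide by $n-2$. The coefficient of $2\zeta^2v$ in $\E\Delta v$ is at most $c_0/2+(1+c_0)a^2\tau_2-2(1-\tau_2)$. As $v\prec\sqrt v$ and $a^2=1-10c_0$, this proves Eq.~(\ref{dv}).

\subsection{All Links}

Without its error term, Eq.~(\ref{d2}) is solved to leading order by
\[
\mu=\frac n{n+n_*}\;,\qquad n_*=\frac{\kappa N}{1-\kappa}\;.
\]
Put $\nu=1-\mu$ and $\theta=\mu\nu$. Note that $\sum_n\theta^c/n$ is bounded, uniformly in $n_*$, for every $c>0$. We choose, in this order, a small $\gamma=\gamma(a)$, a large $K$, and a small $\varepsilon_0$. Let $Z_N$ be the initial value of $Z$, so that $2N\le Z_N\le9\tr|X|^3$. We impose the bounds
\begin{gather}
Z\le\Lambda^3\equiv KZ_N\mu^{7/4}\;,\qquad D\le K^2(\mu/\nu)^\gamma\;,\qquad v\le K\nu^{1-4c_0}\mu^{2\gamma}\;,\nonumber\\
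|\tau_1|\le K^{-1}\zeta\nu^{1/2}\theta^{3\gamma}\;,\qquad|\tau_2-\mu|\le K^{-1}\nu\theta^{3\gamma}\;.
\label{env}
\end{gather}
The process \emph{fails} at the first irregular link or violation of Eq.~(\ref{env}). Otherwise it \emph{ends} as soon as $\Lambda^3\le2$. At that point $\tr X_n^2\le1/2$, so $J-X_n$ has the inertia of $J$ on the remaining sites. All earlier links were regular, so the conclusion of the criterion holds. It remains to show that failure is unlikely.

By Eq.~(\ref{crit}),
\begin{equation}
\omega^2=\omega_*^2\,\nu\mu^{1/6}\;,\qquad\omega_*^2=\frac{(KZ_N)^{2/3}}{n_*}\le(9K)^{2/3}\varepsilon_0^{1/3}\;.
\label{omega}
\end{equation}
While the process runs, $\Lambda\ge1$, and hence $n\ge\omega_*^{-2}$ is large. Equation~(\ref{hyp}) holds with $b=K\nu^{-\gamma}$. For $\mu\ge1/2$ we have $\Lambda^3\ge n$, so $\zeta\le\omega^3$ and $1/\Lambda\le\omega^2$. For $\mu<1/2$ we use $\zeta\le\omega$ and $\Lambda\ge(N\mu^{7/4})^{\gamma/6}$. It follows that
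\begin{equation}
\frac{\zeta+\omega^3}{\nu}+\frac{\omega^2}{\sqrt\nu}\le C\omega_*\theta^{1/12}\;,\qquad
\frac{\sqrt D}\Lambda\le\begin{cases}b\,\omega^2\;,&\mu\ge1/2\;,\\2KN^{-\gamma/6}\mu^{5\gamma/24}\;,&\mu<1/2\;.\end{cases}
\label{small}
\end{equation}

In one step, each bound in Eq.~(\ref{env}) is multiplied by $1+2\zeta^2\times(\text{rate})$, up to an error at most $C\zeta^4$. The rates of $n$, $\mu$, and $\nu$ are $-1$, $-\nu$, and $\mu$. We compare the resulting rates with the linear coefficients in Eqs.~(\ref{d1})--(\ref{dv}):
\[
\begin{array}{c|c|c}
\text{quantity}&\text{rate of its bound}&\text{linear coefficient}\\\hline
Z&-7\nu/4&-7(1-\tau_2)/4\\
D&-\gamma&-c_0\\
v&(1-4c_0)\mu-2\gamma\nu&(1-8c_0)\tau_2-(1-\tau_2)\\
\tau_1&(1+\mu)/2+3\gamma(\mu-\nu)&\tau_2\\
\tau_2-\mu&\mu+3\gamma(\mu-\nu)&\tau_2+\mu-1
\end{array}
\]
In the first row the two entries differ by at most $2\theta^{3\gamma}/K$. In the other rows the rate exceeds the coefficient by at least $\gamma$.

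Since $\tau_2\le2\mu^{3\gamma}$ and $1-\tau_2\le2\nu$, the explicit source terms in Eqs.~(\ref{dD}) and (\ref{dv}), divided by the bounds on $D$ and $v$, are at most $C\theta^\gamma/K$. By Eqs.~(\ref{omega}) and (\ref{small}), every $O$-term and the sizes of $R_1$ and $R_2$, divided by the corresponding bound, are at most $C_K(\omega_*\theta)^c$. Here $\gamma$ is taken small enough that the factor $b^C=K^C\nu^{-C\gamma}$ is absorbed by the available power of $\nu$, whose exponent does not tend to zero with $\gamma$.

For $Z$, $D$, and $v$, let $\Phi$ be the ratio of the quantity to its bound. For $\tau_1$ and $\tau_2-\mu$, let $\Phi=\sqrt{1+y^2}-1$, where $y$ is that ratio. This function increases with $|y|$, and its first two derivatives are bounded by one. So a term $R_l$ whose size is $y_0$ times the bound raises $\E\Phi$ by at most $C\zeta^2(y_0+y_0^2)$. In all five cases, while the process runs,
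\[
\E\Delta\Phi\le\frac1n\left[\frac{C\theta^\gamma}K+C_K(\omega_*\theta)^c\right]\;.
\]
The right-hand side also bounds the probability of an irregular link. Each $\Phi$ is nonnegative, starts below $4/K$, and exceeds $\sqrt2-1$ when its bound is violated. We sum up to the stopping time and apply Markov's inequality. The probability of failure is then at most $C/K+C_K\omega_*^c$, which is less than $\varepsilon$ for large $K$ and small $\varepsilon_0$. This proves the criterion.

\section{Roughness and the Spectral Edge}

We return to the ring. Constants, including those in $O(\cdot)$ and $\asymp$, now depend only on $p_0$ unless indicated.

\subsection{The Gap}

From Eq.~(\ref{ell}), $s_*\asymp p^{2/3}$ and $-\ell''\asymp1$ on $[s_*,2s_*]$. For $s$ in this interval take $m=2\sqrt{1+s^2}-2\asymp p^{4/3}$. On the infinite chain $g=1/(2s)$, and Eq.~(\ref{defs}) gives $pa=\sqrt{s^2+p^2}-s$ and $\lambda=\ell(s)$. On the finite ring, $g$ and $g_2=\tr G^2/(N-1)$ are Riemann sums of unimodal functions with the zero mode omitted. Their relative errors are $O(1/(N\sqrt m))=O(1/M)$. We have $1-\kappa=(1-1/N)\hat p^2(g_2-g^2)$, and differentiating Eq.~(\ref{defs}) gives
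\[
\frac{d\lambda}{dm}=-\frac{1-\hat p^2(g_2-g^2)}{1+a^2}\;.
\]
Consequently, for large $M$,
\begin{equation}
\lambda=\ell(s)+O(p^{4/3}/M)\;,\qquad\kappa=-(1+a^2)\frac{\ell'(s)}{m'(s)}+O(1/M)\;.
\end{equation}
Also $a\asymp p^{1/3}$ and $a\le a_0(p_0)<1$. We apply the criterion with $a_0$ in place of $a$.

Fix $t\ge1$ and let $M$ be large. We can choose $m$ so that $\lambda=\lambda_*-t\delta$, and then
\begin{equation}
\frac{s-s_*}{s_*}=\frac{1+o(1)}{s_*}\sqrt{\frac{2t\delta}{|\ell''(s_*)|}}\asymp\kappa\asymp t^{1/2}M^{-1/3}\;.
\label{kappa}
\end{equation}
Here and below $o(1)$ refers to $M\to\infty$, uniformly in $p$ and for $t$ in compact sets. Since $\tr|X|^3\le N\|X\|\le N\max(p/m,a)\le CN/a$, condition (\ref{crit}) holds when $M\kappa^3\ge C/\varepsilon_0$, that is, when $t$ exceeds a constant depending on $\varepsilon$. Thus $\lambda_1>\lambda_*-t\delta$ with probability at least $1-\varepsilon$.

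\subsection{Counting the Eigenvalues}

To show that eigenvalues are present near $\lambda_*$, we use the determinant. By Eq.~(\ref{factor}),
\begin{equation}
\ln\det(\Gamma-\lambda)=\Psi+\ln F+\frac12\ln\frac{1+a}{1-a}\;,
\label{logdet}
\end{equation}
where $F=\det(I-JX)$ and $\Psi=\ln\det(L+m)-\frac{N-1}2\ln(1-a^2)$. Equation~(\ref{defs}) gives $d\Psi/d\lambda=-(N-1)g$.

Take two large values $t\le t^\sharp\le12t$, and run both eliminations with the same sequence of links. We claim that $|\ln F-\ln F^\sharp|\le C_\varepsilon$ outside an event of probability $3\varepsilon$, with $C_\varepsilon$ independent of $t$. All sums below are stopped when either process fails.

The determinant $F$ is a product of one factor for each link and a final factor $\det(I-JX_n)$. For any symmetric $n\times n$ matrix $Y$ and a uniform pairing $J$,
\begin{equation}
\E|\tr JY|\le\frac1{n-1}\sum_{k\ne l}|Y_{kl}|\le2(\tr Y^2)^{1/2}\;.
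\label{trJY}
\end{equation}
Since $\tr X_n^2\le1/2$ at the end, the logarithm of the final factor has bounded mean modulus. By Eq.~(\ref{pivot}), a regular link contributes
\[
\ln\frac{\det(\sigma\Omega-B_1)}{\det\sigma\Omega}=2\ln(1-X_{ij})-d_id_j+R\;,
\]
with $|R|\le C(u_iu_j+\zeta^2)(\chi+u_i+u_j)$. Here $\E|R|\prec\zeta^3$, while $\E d_id_j-\tau_1^2$ and $\E d_i^2d_j^2$ are both $\prec\zeta^4$. By Eqs.~(\ref{env}) and (\ref{small}), the sums of $R$ and of $d_id_j$ over the links are bounded in $L^1$.

Extend $2\ln(1-y)$ from $|y|\le(1+a_0)/2$ to a function $\mathcal L$ with bounded second derivative, and put $y_n^2=\tr(X_n-X_n^\sharp)^2/n\le4$. The difference $\mathcal L(X_{ij})-\mathcal L(X^\sharp_{ij})$ equals $-2(X-X^\sharp)_{ij}$ plus a term of mean modulus at most $Cy_n/n$. The linear part has mean $O(y_n/n)$ and second moment $O(y_n^2/n)$. The sum over any range of steps is therefore bounded in $L^1$ if $\sum y_n/n$ is bounded. For $n\le\kappa N$ we apply this to each process separately, with the other matrix replaced by zero, and use $\tau_2\le2(n/\kappa N)^{3\gamma}$.

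For $n>\kappa N$ neither process has ended, and we use monotonicity. The matrix
\[
\hat pH_n=L+mP_n+(p-\lambda-pJ)\Pi
\]
increases with $m$, because $\lambda$ decreases. By Eq.~(\ref{pos}),
\[
Y=(X_n+aP_n)-\frac{\hat p}{\hat p^\sharp}\,(X_n^\sharp+a^\sharp P_n)\ge0\;.
\]
We have $\hat p/\hat p^\sharp=1+O(\kappa)$ and $a-a^\sharp\hat p/\hat p^\sharp=\hat p(g-g^\sharp)=O(a\kappa)$. Moreover $|\tau_1|,|\tau_1^\sharp|\le\zeta\le Ca\kappa$, since $M\kappa^3\ge c$. Hence $\tr Y\le Cna\kappa$, while Eq.~(\ref{env}) gives $\tr Y^3\le C_KN/a$. From $(\tr Y^2)^2\le\tr Y\tr Y^3$ we get $y_n\le C_K(\kappa N/n)^{1/4}$. So $\sum y_n/n$ is again bounded, and the claim follows from Markov's inequality.

Now put $x_k=(\lambda_k-\lambda_*)/\delta$ and take minus the second difference of Eq.~(\ref{logdet}) at the values $t$, $2t$, and $3t$. The left-hand side gives
\[
S(t)=-\sum_{k\ge1}\ln\left(1-\frac{t^2}{(x_k+2t)^2}\right)\;.
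\]
Regarding $g$ as a function of $t$, the term $\Psi$ gives
\[
(N-1)\,\delta\int_t^{2t}\left[g(t')-g(t'+t)\right]dt'=(c_p+o(1))\,t^{3/2}\;.
\]
We used $g=[1+O(1/M)]/(2s)$ and Eq.~(\ref{kappa}), which show that $c_p\asymp N\delta^{3/2}/s_*^2\asymp1$. The other terms are bounded in probability, independently of $t$.

So for large $t$, and then large $M$, the following holds with probability as close to one as we wish: all $x_k>-t/2$, and $S(t)$ and $S(4t)$ are within one percent of $c_pt^{3/2}$ and $8c_pt^{3/2}$. Each $x_k\le t$ contributes at least $1/9$ to $S(t)$, which proves the upper bound in Eq.~(\ref{count}). Every term of $S(t)$ is less than one. If $x_k>22t$, its term in $S(4t)$ is at least $16(24/30)^2>10$ times its term in $S(t)$, by convexity of $-\ln(1-y)$. Therefore
\[
\#\{k:x_k\le22t\}\ge S(t)-\tfrac1{10}S(4t)\ge\tfrac1{10}c_pt^{3/2}\;.
\]
This completes the proof of Eq.~(\ref{count}), and it proves Eq.~(\ref{main}) for $M\ge M_0(\varepsilon)$.

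It remains to treat $p<p_1=(M_0/N)^{3/2}$. We may assume $2p_1\le p_0$, since otherwise $N$ is bounded and we can enlarge $t_0$. For each realization, $\lambda_1-p$ is a concave function of $p$, being a minimum of affine functions. It equals $4\sin^2(\pi/N)$ at $p=0$. By the case just proved and $|\lambda_*-p|\le Cp^{4/3}$, its modulus is at most $C_\varepsilon N^{-2}$ at both $p_1$ and $2p_1$, with probability at least $1-2\varepsilon$. Concavity extends a bound of this form to $[0,p_1]$. Since $\varepsilon$ is arbitrary, Eq.~(\ref{main}) follows in general.

\subsection{The Width}

Passing to subsequences, we may assume that $p$ converges. Suppose first that the limit is positive. The network converges locally to the tree, so the moments of the density of states converge in probability to those of the tree. By Eq.~(\ref{main}) the nonzero eigenvalues lie in a fixed compact subset of $(0,\infty)$ with probability tending to one. The width thus tends to $1/(2s)$, where $s>s_*$ solves $\ell(s)=0$. The substitution $s=2z/(z^2-1)$ turns this equation into $z(z-1)=2+4/p$, which yields Eq.~(\ref{width}).

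Suppose next that $p\to0$, and take $G=(L+p)^{-1}$. Since $N\sqrt p\to\infty$, we have $\tr G\simeq N/(2\sqrt p)\simeq Nw_\infty^2$. Applying Eq.~(\ref{main}) at the coupling $\sqrt p$ gives, on the zero-sum vectors and in probability,
\[
\Gamma(p)=(1-\sqrt p)L+\sqrt p\,\Gamma(\sqrt p)\ge(1-o(1))(L+p)\;.
\]
Conversely, $\Gamma^{-1}\ge G+pGJG$, and Eq.~(\ref{trJY}) gives $p\,\E|\tr JG^2|\le2(\tr G/p)^{1/2}=o(\tr G)$. Hence $N\langle w^2\rangle_N/\tr G\to1$. This confirms the ``massive'' approximation of Ref.~\cite{KK} in this regime.

For the disorder average at fixed $p$ we need uniform integrability. Let $\iota$ be the smallest ratio of outgoing links to sites among sets of $k\le N/2$ sites. Cheeger's inequality gives $\langle w^2\rangle_N\le1/\lambda_1\le6/[\iota^2\min(p,1)]$. A set with ratio at most $y$ has $k\ge2/y$ sites and consists of at most $yk$ arcs. There are at most $[e^2N/(y^2k)]^{yk}$ such sets. Of the first $\lceil k/2\rceil$ random links uncovered from one of them, at most $yk$ may leave it, while each stays inside with conditional probability at most $k/N$. Therefore, for small $y$,
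\[
\Prob\{\iota\le y\}\le\sum_{2/y\le k\le N/2}\left[(e/y)^{3y}(k/N)^{1/2-2y}\right]^k\le C\,2^{-1/(2y)}\;.
\]
All moments of the width are thus bounded in $N$, and its average converges to $w_\infty^2$.

\section{Conclusions}

We proved that EW relaxation on a ring with one random link per site has a true gap, and we located it to within $p^{8/9}N^{-2/3}+N^{-2}$, uniformly for $0<p\le p_0$. The gap is linear in $p$ only to leading order. The first correction is $-3(p/2)^{4/3}$, and it is resolved as soon as $p\gg N^{-3/2}$. In that regime the integrated density of states grows as the $3/2$ power of the distance from the edge, already on the scale of the level spacing. The criterion (\ref{crit}) makes no reference to dimension or range of interaction, so through Eq.~(\ref{defs}) it bounds the gap from below on any translation-invariant substrate. We have not determined the limiting distribution of $(\lambda_1-\lambda_*)/\delta$. In view of Ref.~\cite{HMY}, one expects the Tracy-Widom law whenever $Np^{2/3}\to\infty$.

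\end{document}
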